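\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mc}{\mbox{\rm min-cut}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The linear functions for which the min-cut condition suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver in an acyclic network demands $Tx$, where $x$ consists of the messages of $s$ sources and $T$ is a matrix of rank $l$ over a finite field. We show that the min-cut condition guarantees a linear solution in every network if and only if $T$ generates a higher-order MDS code and $\min\{l,s-l\}\le 2$. For every other $T$, some network meets the condition but has computing capacity below one, even with nonlinear codes. We also show that the capacity equals the min-cut in every network if and only if $T$ is MDS and $\min\{l,s-l\}\le 1$. Finally, a min-cut larger than $l-1$ always guarantees a linear solution, and the min-cut is at most $l$ times the capacity. Both constants are optimal over every finite field. This answers a question of Appuswamy and Franceschetti.
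\end{abstract}

\section{Introduction}
A node that gathers data from a network often needs only a few linear combinations of that data. In the network computing model of \cite{AFKZ}, such a demand is described by an $l\times s$ matrix $T$ with one column for each source. The demand can be met only if every cut has at least as many edges as the rank of the columns of the sources that it separates. For multicast, the analogous condition is also sufficient \cite{ACLY,KM}. We ask for which matrices $T$ the same is true.

The condition is sufficient when $l=1$ or $l=s$ \cite{AFKZ}. Appuswamy and Franceschetti \cite{AF} proved that it guarantees a linear solution when $l=s-1$ and $T$ is MDS, meaning that any $l$ columns are independent. They also showed that it does not when $T$ is not MDS. This settles the binary case. Over larger fields it leaves open all MDS matrices with $2\le l\le s-2$. They further asked whether exceeding the cut condition by some absolute constant factor guarantees a solution.

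Later work sharpened the cut bounds \cite{HTYG,GYYL}. In particular, Guang, Yeung, Yang, and Li \cite{GYYL} showed that the cut condition can be insufficient even for nonlinear codes. Guang, Sun, and Zhang \cite{GSZ} found three-source examples in which the sharpened bound is not tight either. For MDS matrices, Xu and Ge \cite{XG} achieved the integer part of the cut bound in cyclic three-layer networks. Zhou and Fu \cite[Remark~1]{ZF} list the tightness of the sharpened bound for $2\le l\le s-2$ as open.

We complete the classification over every finite field (Theorem~\ref{th:main}). The MDS matrices left open in \cite{AF} behave in three ways. If $l=2$, the cut condition is always sufficient. If $3\le l\le s-3$, it is never sufficient. If $l=s-2$, it is sufficient exactly when $T$ is \emph{higher-order} MDS, a property that arose in list decoding \cite{BGM}. The classification is the same for linear and nonlinear codes. We also find all $T$ for which the cut bound is the capacity of every network (Theorem~\ref{th:rates}). We then show that the constant sought in \cite{AF} does not exist, and determine the optimal dependence on $l$ (Theorems~\ref{th:threshold} and~\ref{th:gap}).

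Section~\ref{sec:model} fixes the model, and Section~\ref{sec:tools} collects the tools. The classifications are proved in Section~\ref{sec:main} and the worst-case bounds in Section~\ref{sec:gap}. Section~\ref{sec:end} lists some remaining questions.

\subsection{Network model and preliminaries}\label{sec:model}
A \emph{network} $\N$ is a finite directed acyclic multigraph with sources $\sigma_1,\dots,\sigma_s$ and a receiver $\rho$ that is not a source. Every node has a path to $\rho$. The target matrix $T\in\F_q^{l\times s}$ has rank $l$ and no zero column. We write $T_i$ for its $i$-th column, $T_K$ for the submatrix with columns in $K$, and $[m]=\{1,\dots,m\}$. The standard basis vectors are $\e_i$, and $\F$ is the algebraic closure of $\F_q$.

In a \emph{$(k,n)$ encoding}, $\sigma_i$ holds a message $x_i\in\F_q^k$. Each edge carries an element of $\F_q^n$, which is an arbitrary function of the symbols entering its tail and of the message held there, if any. Let $x$ be the matrix with rows $x_i$, let $Z=Tx$, and let $Y$ denote the symbols entering $\rho$.

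\begin{definition}
An encoding is a \emph{solution} if $Y$ determines $Z$. The \emph{computing capacity} $\C(\N,T)$ is the supremum of $k/n$ over all $(k,n)$ solutions. A \emph{linear solution} is an $(n,n)$ solution, for some $n$, whose encoding and decoding maps are linear over $\F_{q^n}$ when $\F_q^n$ is identified with that field.
\end{definition}

This is the notion of linear solution used in \cite{AF}. A code has finitely many coefficients, so we may look for them in $\F$.

For an edge set $C$, let $K_C$ index the sources all of whose paths to $\rho$ meet $C$. We call $C$ a \emph{cut} if $K_C\ne\emptyset$, and put
$$\mc(\N,T)=\min_{C\text{ a cut}}\frac{|C|}{\rank T_{K_C}}.$$
Once the messages outside $K_C$ are fixed, the symbols on $C$ determine $Y$. Counting gives the familiar bound \cite{AFKZ,HTYG}
\begin{equation}\label{eq:cut}
\C(\N,T)\le\mc(\N,T).
\end{equation}
The \emph{min-cut condition} is $\mc(\N,T)\ge1$. None of these notions changes under invertible row operations on $T$, scaling of its columns by nonzero constants, or a simultaneous permutation of columns and sources. Matrices related in this way are called \emph{equivalent}.

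\section{Algebraic framework}\label{sec:tools}
\subsection{Generic linear codes}
Let $\N_{k,n}$ be obtained from $\N$ by replacing each edge with $n$ parallel edges, attaching $k$ \emph{input} edges into each source, and attaching $lk$ \emph{output} edges out of $\rho$. Write $d\to e$ if the head of $d$ is the tail of $e$. In a linear code on $\N_{k,n}$, each non-input edge $e$ carries
$$z_e=\sum_{d\to e}\beta_{de}z_d,\qquad \beta_{de}\in\F.$$
The map from inputs to outputs is the \emph{transfer matrix} $A=(A_1\ \cdots\ A_s)$, with one $lk\times k$ block for each source. Its entries are polynomials in the $\beta_{de}$. If $A=T\otimes I_k$ and the coefficients lie in $\F_{q^r}$, the code is a $(kr,nr)$ solution. For $k=n=1$ it is a linear solution.

The next lemma is the argument of Koetter and M\'edard \cite{KM}, used as in \cite{AF}.

\begin{lemma}\label{lem:generic}
If $T$ is MDS and $k/n\le\mc(\N,T)$, then $\N_{k,n}$ has a linear code in which any $l$ of the blocks $A_i$ form an invertible matrix.
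\end{lemma}
\begin{proof}
Fix a set $K$ of $l$ sources, and let the edge set $D$ meet every path from their inputs to the outputs. We check that $|D|\ge lk$. This is clear if $D$ contains every output. Otherwise, let $K'\subseteq K$ consist of the sources with an input outside $D$. The edges of $\N$ whose $n$ copies all lie in $D$ separate $K'$ from $\rho$. Hence
$$|D|\ge k(l-|K'|)+n\,|K'|\,\mc(\N,T)\ge lk.$$
By Menger's theorem, the inputs of $K$ can be routed to the outputs along edge-disjoint paths. So $\det(A_i:i\in K)$ is a nonzero polynomial. Since $\F$ is infinite, these determinants can be made nonzero simultaneously.
\end{proof}

\subsection{Higher-order MDS matrices}
Let $T$ be MDS. For each $S\subseteq[s]$ of size $s-l+1$, the row space of $T$ contains a nonzero vector $g_S$ supported in $S$, unique up to a scalar.

\begin{definition}
A list $S_1,\dots,S_l$ of $(s-l+1)$-subsets of $[s]$ is \emph{admissible} if
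$$\Big|\bigcup_{j\in J}S_j\Big|\ge s-l+|J|\quad\text{for every nonempty }J\subseteq[l].$$
The matrix $T$ is \emph{higher-order MDS} if it is MDS and $g_{S_1},\dots,g_{S_l}$ are independent for every admissible list.
\end{definition}

This says that the code generated by $T$ attains the generic zero patterns of Dau, Song, and Yuen \cite{DSY}. Brakensiek, Gopi, and Makam \cite{BGM} proved its equivalence with other definitions of higher-order MDS codes. We use only the definition above.

The case $l=s-2$ has a concrete form. A \emph{relation} of $a\in\F^m$ is a vector $r$ with $\sum r_i=\sum r_ia_i=0$. Each triple $S=\{u,v,w\}$ gives, up to sign, the relation
$$g_S(a)=(a_v-a_w)\e_u+(a_w-a_u)\e_v+(a_u-a_v)\e_w.$$
Suppose the entries of $a$ are distinct. The relations supported in a set $X$ with $|X|\ge2$ then form a space of dimension $|X|-2$, spanned by the $g_S(a)$ with $S\subseteq X$. Consequently,
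\begin{equation}\label{eq:adm}
g_{S_1}(a),\dots,g_{S_{m-2}}(a)\text{ independent}\ \Longrightarrow\ S_1,\dots,S_{m-2}\text{ admissible in }[m].
\end{equation}
Call $a$ \emph{good} if its entries are distinct and the converse of \eqref{eq:adm} holds. Admissible lists of triples, and the points at which they become dependent, also appear in the work of Castravet and Tevelev on hypertrees \cite{CT}. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:extend}
If $m\ge2$ and $a\in\F^m$ is good, then $(a,t)$ is good for all but finitely many $t\in\F$.
\end{lemma}

\subsection{Minors and the min-cut condition}
In converse arguments the messages are independent and uniform, and entropies are in base $q$.

\begin{definition}
A positive integer $c$ is \emph{approachable} for $(\N,T)$ if there is a sequence of $(k,n)$ encodings with $n\to\infty$, $k=cn+o(n)$, and $H(Z|Y)=o(n)$. The matrix $T$ \emph{fails at rate $c$} if there is a network with $\mc(\N,T)\ge c$ for which $c$ is not approachable.
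\end{definition}

If $\C(\N,T)\ge c$, then $c$ is approachable: repeat solutions and fix any surplus message symbols. Thus failure at rate $c$ gives a network with
$$\C(\N,T)<c\le\mc(\N,T).$$

To \emph{delete} a column of $T$ is to remove it, together with a redundant row if the rank drops. To \emph{contract} $T_i$ is to remove it and project the other columns to $\F_q^l/\langle T_i\rangle$. We contract only when no zero column results. A \emph{minor} of $T$ is obtained by a sequence of these operations.

\begin{lemma}\label{lem:minor}
If a minor of $T$ fails at rate $c$, then so does $T$.
\end{lemma}
\begin{proof}
It suffices to treat a matrix $T'$ obtained by one operation on column $s$. Let $\N'$ witness its failure. Form $\N$ by adding a source $\sigma_s$ with $c$ edges to $\rho$. For a contraction, also add $c$ edges from every old source to $\sigma_s$.

A cut separating a set $K$ contains at least $c\rank T'_{K\setminus\{s\}}$ old edges. It contains at least $c$ new edges if $s\in K$, and for a contraction it always does. In both cases $\mc(\N,T)\ge c$.

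An encoding on $\N$ restricts to an encoding on $\N'$, with received symbols $Y'$ and target $Z'$. For a deletion,
$$H(Z'|Y')=H(Z|Y',x_s)\le H(Z|Y).$$
For a contraction, $Z'$ is the coset of $Z$ modulo $T_s\otimes\F_q^k$. Given the old messages, $Z$ is uniform on that coset. Hence
$$H(Z'|Y')=H(Z|Y')-k\le H(Z|Y)+cn-k.$$
So if $c$ were approachable for $(\N,T)$, it would be approachable for $(\N',T')$.
\end{proof}

For nonempty sets $S_1,\dots,S_m$ covering $[s]$, let $\N(S_1,\dots,S_m)$ be the \emph{three-layer network} in which relay $j$ has one edge from each source in $S_j$ and one edge to $\rho$. The latter carries a symbol $Y_j$. Let $\Gamma(K)=\{j:S_j\cap K\neq\emptyset\}$. A cut separating $K$ needs an edge incident with each relay in $\Gamma(K)$, and the out-edges of these relays suffice. Therefore, as in \cite{XG},
\begin{equation}\label{eq:layer}
\mc(\N(S_1,\dots,S_m),T)=\min_{K\ne\emptyset}\frac{|\Gamma(K)|}{\rank T_K}.
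\end{equation}

\section{Computing linear functions}\label{sec:main}
\subsection{Functions for which the condition suffices}
We start with the extreme ranks. In the next lemma, the cases $l=1$ and $l=s$ are known \cite{AFKZ}. The case $l=s-1$ is a block version of the argument in \cite{AF}.

\begin{lemma}\label{lem:extreme}
Let $T$ be MDS with $l\in\{1,s-1,s\}$. If $k/n\le\mc(\N,T)$, then $\N_{k,n}$ has a linear code with transfer matrix $T\otimes I_k$.
\end{lemma}
\begin{proof}
Take $A$ from Lemma~\ref{lem:generic}. Sources and receiver may apply linear maps, so it suffices to find $B_i$ and $Q$ with $QA_iB_i=T_i\otimes I_k$. For $l=1$, take $Q=I$ and $B_i=T_iA_i^{-1}$. For $l=s$, take $B_i=I$ and $Q=(T\otimes I_k)A^{-1}$.

For $l=s-1$, the kernel of $A$ has dimension $k$ and projects injectively to each block. It therefore equals $\{(C_1y,\dots,C_sy):y\in\F^k\}$ with every $C_i$ invertible. The kernel of $T$ is spanned by a vector $u$ with no zero entry. With $B_i=u_i^{-1}C_i$, the matrices $(A_1B_1\ \cdots\ A_sB_s)$ and $T\otimes I_k$ have the same kernel, so $Q$ exists.
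\end{proof}

In rank two we relabel points of a projective line, an idea familiar from two-source multicast \cite{FS}.

\begin{theorem}\label{th:two}
If $T$ is MDS, $l=2$, and $\mc(\N,T)\ge1$, then a linear solution exists.
\end{theorem}
\begin{proof}
Take the code on $\N_{1,1}$ from Lemma~\ref{lem:generic}. Assign the vectors $\e_1,\e_2$ to the outputs, and define $w_d=\sum_{d\to e}\beta_{de}w_e$ recursively for the other edges. The input of $\sigma_i$ receives the vector $A_i$. Conversely, suppose we assign vectors to the non-output edges so that each lies in the span of the vectors of its successors. Then we obtain a code whose transfer matrix consists of the vectors on the inputs.

The lines $\langle A_i\rangle$ are distinct, as are the lines $\langle T_i\rangle$. Choose a permutation $\pi$ of the one-dimensional subspaces of $\F^2$ with $\pi\langle A_i\rangle=\langle T_i\rangle$. On non-output edges, replace each nonzero $w_d$ with a vector spanning $\pi\langle w_d\rangle$. On the input of $\sigma_i$, use $T_i$ itself.

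A vector of $\F^2$ lies in the span of a family exactly when it is zero, is parallel to a nonzero member, or the family contains two independent members. The replacement preserves each of these conditions. For edges entering $\rho$ there is nothing to check, because the outputs span $\F^2$. The new assignment thus gives a code with transfer matrix $T$.
\end{proof}

For $l=s-2$ we relabel the two-dimensional \emph{kernel} of a code instead. The difficulty is to keep that kernel from growing.

\begin{theorem}\label{th:cotwo}
If $T$ is higher-order MDS, $l=s-2$, and $\mc(\N,T)\ge1$, then a linear solution exists.
\end{theorem}
\begin{proof}
No nonzero vector of $\ker T$ has two zero entries. After scaling columns over $\F$, which the sources can absorb, we may therefore assume that $\ker T$ is spanned by $(1,\dots,1)$ and $(a_1,\dots,a_s)$, with the $a_i$ distinct. The hypothesis says that $(a_1,\dots,a_s)$ is good.

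In $\N_{1,1}$, identify the inputs with $[s]$. Let $E$ be the set of original edges, let $O$ be the set of outputs, and put $\Omega=[s]\cup E$. For $e\in E\cup O$ let
$$D_e=\{d:d\to e\}\cup(\{e\}\cap E).$$
A \emph{pattern matrix} $M$ has rows indexed by $E\cup O$ and columns indexed by $\Omega$, with row $M_e$ supported in $D_e$. It has $|\Omega|-2$ rows. Call it \emph{regular} if $M_{ee}\ne0$ for all $e\in E$. A regular matrix defines a code: the equations $M_ez=0$ for $e\in E$ determine the edge symbols, and output $e\in O$ carries $M_ez$. Every code arises in this way. Restriction to the inputs maps $\ker M$ isomorphically onto the kernel of the transfer matrix.

Choose a pattern matrix $M^0$ at which every minor that is not identically zero on pattern matrices is nonzero. By Lemma~\ref{lem:generic}, this includes the minors obtained by removing two input columns. Hence $M^0$ has full row rank. A basis of its kernel assigns a vector $h_d\in\F^2$ to each $d\in\Omega$, and $h_1,\dots,h_s$ are pairwise independent. The row space of $M^0$ is $\{r:\sum_d r_dh_d=0\}$.

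Let $P_0=\{d:h_d=0\}$. Divide the other elements of $\Omega$ into classes $P_1,\dots,P_m$ according to the line $\langle h_d\rangle$, with $i\in P_i$ for $i\le s$. After a change of basis,
$$h_d=\gamma_d\,(1,b_i)\quad\text{for } d\in P_i,\ i\ge1,$$
where $\gamma_d\ne0$ and $b_1,\dots,b_m$ are distinct. Define the surjection
$$\phi:\F^\Omega\to\F^m,\qquad \phi(r)_i=\sum_{d\in P_i}\gamma_dr_d.$$
Let $R_e=\{i\in[m]:D_e\cap P_i\neq\emptyset\}$, and call row $e$ \emph{local} if $|R_e|\le1$.

\smallskip\noindent
\emph{Claim 1}: The local rows of $M^0$ form a basis of $\ker\phi$.

\noindent
\emph{Claim 2}: There are $m-2$ nonlocal rows, and one can choose triples $S_e\subseteq R_e$ for them that form an admissible list in $[m]$.
\smallskip

Assume the claims. By Lemma~\ref{lem:extend}, extend $(a_1,\dots,a_s)$ to a good $a\in\F^m$. We keep the local rows of $M^0$ and choose each nonlocal row anew from the space
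$$L_e=\{r:\ r\text{ is supported in }D_e\text{ and }\phi(r)\text{ is a relation of }a\}.$$
Since $S_e\subseteq R_e$, some $r\in L_e$ has $\phi(r)=g_{S_e}(a)$. These images are independent because $a$ is good. By Claim~1, this choice of rows has full rank.

Now let $e\in E$ be nonlocal. Since $|R_e|\ge3$, the set $D_e\setminus\{e\}$ meets two classes $P_i,P_j$ with $i,j\ge1$. The vectors $(1,a_i)$ and $(1,a_j)$ span $\F^2$, so some $r\in L_e$ has $r_e\ne0$.

Thus a maximal minor and each required diagonal entry are nonzero polynomials on the vector space $\prod_e L_e$. Choose a point where all are nonzero. The resulting matrix $M$ is regular and has full row rank. Its kernel is spanned by the two vectors that vanish on $P_0$ and take the values $\gamma_d$ and $\gamma_da_i$, respectively, at $d\in P_i$. If $\sigma_i$ feeds $\gamma_ix_i$ into this code, the transfer matrix has the same kernel as $T$. An invertible map at the receiver then yields $Tx$. It remains to prove the claims.

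\smallskip\noindent
\emph{Proof of Claim 1}: For $X\subseteq\Omega$, let $\nu(X)$ be the dimension of the part of the row space of $M^0$ supported in $X$. Then
\begin{equation}\label{eq:nu}
\nu(X)=|X|-\dim\langle h_d:d\in X\rangle=|\Omega|-2-\rank M^0_{\Omega\setminus X}.
\end{equation}
Take $X=P_0\cup P_i$ with $i\geq1$. By the choice of $M^0$, the rank in \eqref{eq:nu} is the size of a largest matching among the positions $(e,d)$ with $d\in D_e\setminus X$. By K\H{o}nig's theorem, these positions are covered by that many rows and columns. Let $X'\subseteq\Omega\setminus X$ be the columns of such a cover. The rows outside the cover number $\nu(X)+|X'|$, and each has $D_e\subseteq X\cup X'$. Hence
$$\nu(X\cup X')\ge\nu(X)+|X'|.$$
By \eqref{eq:nu}, every $h_d$ with $d\in X'$ lies on the line of $P_i$. This forces $X'=\emptyset$. So the rows with $D_e\subseteq X$ span the part of the row space supported in $X$, which is also the part of $\ker\phi$ supported in $X$. As $i$ varies, these parts span $\ker\phi$. The local rows lie in $\ker\phi$ and are independent, so they form a basis.

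\smallskip\noindent
\emph{Proof of Claim 2}: By Claim~1 there are $|\Omega|-m$ local rows. The other $m-2$ rows have independent images under $\phi$. Each image $\phi(M^0_e)$ is a relation of $b$ supported in $R_e$, and so is a combination of the $g_S(b)$ with $S\subseteq R_e$. Expand the nonzero exterior product of these images. Some term is nonzero, and it gives triples $S_e\subseteq R_e$ for which the $g_{S_e}(b)$ are independent. Now apply \eqref{eq:adm}.
\end{proof}

\begin{remark}
The vector $h_d$ describes the unwanted part of the messages, as seen on edge $d$. Claim~1 shows that in a generic code this interference is aligned on two edges only when the topology forces it. Those alignments survive the change from $b$ to $a$. What is left is a list of three-term constraints, which the higher-order MDS property keeps independent. The passage from paths to pattern matrices is the duality of Ingleton and Piff \cite{IP}.
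\end{remark}

\subsection{Functions for which the condition does not suffice}
For a subspace $U\subseteq\F_q^s$, write $Ux$ for the collection of all $ux$ with $u\in U$, so that $H(Ux)=k\dim U$. Let $W$ be the row space of $T$, and let $W_S$ consist of its vectors supported in $S$. The dimension formula for the sum of two subspaces gives $I(x_S;Z\,|\,W_Sx)=0$. Therefore
\begin{equation}\label{eq:common}
H(V\,|\,W_Sx)=H(V|Z)\quad\text{whenever $V$ is a function of }x_S.
\end{equation}

\begin{lemma}\label{lem:tight}
If rate $1$ is approachable in a three-layer network $\N(S_1,\dots,S_l)$ with exactly $l$ relays, then $W_{S_1}+\dots+W_{S_l}=W$.
\end{lemma}
\begin{proof}
We have $lk-o(n)\le H(Y)\le ln$. Hence $H(Y|Z)=H(Y)-H(Z)+H(Z|Y)=o(n)$. By \eqref{eq:common}, $H(Y_j|W_{S_j}x)=o(n)$ for every $j$. It follows that $H(Y)\le k\dim\sum_jW_{S_j}+o(n)$, so this dimension is $l$.
\end{proof}

\begin{theorem}\label{th:notho}
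A matrix that is not higher-order MDS fails at rate $1$.
\end{theorem}
\begin{proof}
Suppose first that $T$ is not MDS. It has a minimal dependent set $D$ of columns with $2\le|D|\le l$, and a column outside their span. Delete all other columns and contract $|D|-2$ members of $D$. The result is equivalent to
$$\begin{pmatrix}1&0&1\\0&1&0\end{pmatrix},$$
the basic counterexample of \cite{AF} (see also \cite{GYYL}). For this matrix, $\N(\{1,2\},\{2,3\})$ has min-cut $1$, while $W_{\{1,2\}}=W_{\{2,3\}}=\langle\e_2\rangle$. Lemmas~\ref{lem:tight} and~\ref{lem:minor} show that $T$ fails.

Now let $T$ be MDS, and let $S_1,\dots,S_l$ be admissible with $g_{S_1},\dots,g_{S_l}$ dependent. By Lemma~\ref{lem:tight}, rate $1$ is not approachable in $\N(S_1,\dots,S_l)$. For nonempty $K\subseteq[s]$, put $J=[l]\setminus\Gamma(K)$. If $J$ is empty, then $|\Gamma(K)|=l$. Otherwise admissibility gives $s-|K|\ge s-l+|J|$, that is, $|\Gamma(K)|\ge|K|$. By \eqref{eq:layer}, the min-cut condition holds.
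\end{proof}

For a $3\times6$ matrix, a second network requires a dependence that the higher-order MDS property forbids.

\begin{lemma}\label{lem:36}
Every $3\times6$ MDS matrix fails at rate $1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:notho}, assume that $T$ is higher-order MDS. Let $Q_j=\{2j-1,2j\}$ for $j=1,2,3$. The complements of these pairs form an admissible list. After row operations, we may therefore assume that row $j$ of $T$ vanishes on $Q_j$.

Consider $\N(Q_1,Q_2,Q_3,[6])$. A nonempty set of sources inside one pair has two neighbours, and every other nonempty set has at least three. So the min-cut condition holds. Put $U=(Y_1,Y_2,Y_3)$, and let $Z_j$ be row $j$ of $Z$. Both $U$ and $Z_j$ are functions of $Y_j$ and the messages outside $Q_j$. Since $T_{Q_j}$ has rank two,
$$H(Z|U,Z_j)\ge H(Z\,|\,Y_j,x_{[6]\setminus Q_j})=H(x_{Q_j}|Y_j)\ge2k-n.$$
Thus $H(Z|U)\ge H(Z_j|U)+2k-n$. Sum over $j$ and use $\sum_jH(Z_j|U)\ge H(Z|U)$ to obtain $2H(Z|U)\ge6k-3n$. On the other hand, $H(Z|U)\le n+H(Z|Y)$. Hence $6k\le5n+2H(Z|Y)$, and rate $1$ is not approachable.
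\end{proof}

Our last example shows that Theorems~\ref{th:two} and~\ref{th:cotwo} do not extend to all rates. We use Ruzsa's entropy inequality \cite{Ruzsa,Tao}: independent random variables in a finite abelian group satisfy
$$H(X-X'')+H(X')\le H(X-X')+H(X'-X'').$$
For $X,X'$ with values in $\F_q^k$, define
$$d(X|A;\,X'|A')=H(X-X'|A,A')-\tfrac12H(X|A)-\tfrac12H(X'|A'),$$
evaluated on independent copies of $(X,A)$ and $(X',A')$. This quantity is symmetric, and is unchanged when $X$ and $X'$ are multiplied by the same nonzero scalar. Averaging Ruzsa's inequality over the conditioning variables shows that it satisfies the triangle inequality.

\begin{lemma}\label{lem:24}
Every $2\times4$ MDS matrix over $\F_q$ fails at rate $q$.
\end{lemma}
\begin{proof}
Up to equivalence, the demands are
$$Z_1=x_1+x_3-x_4,\qquad Z_2=x_2+x_3-\lambda x_4,\qquad\lambda\notin\{0,1\}.$$
Use relays $p_j,r_j,u_j,v_j$, with $j$ an integer modulo $q$. Add edges $\sigma_3\to p_j$ and $\sigma_4\to r_j$. Give $u_j$ in-edges from $\sigma_1,p_j,r_j$, and give $v_j$ in-edges from $\sigma_2,p_j,r_{j+1}$. Each $u_j$ and each $v_j$ has one edge to $\rho$.

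Each of $\sigma_1,\sigma_3,\sigma_4$ has $q$ edge-disjoint paths through the $u_j$. Each of $\sigma_2,\sigma_3,\sigma_4$ has $q$ such paths through the $v_j$. Any two sources thus have $2q$ edge-disjoint paths, so the min-cut is at least $q$.

Suppose that rate $q$ is approachable. Let $P_j,R_j$ be the symbols entering $p_j,r_j$, and let $U_j,V_j$ be those leaving $u_j,v_j$. Since $2k-o(n)\le H(Y)\le2qn$, we have $H(Y|Z)=o(n)$ and $H(U_j)=n-o(n)$. Equation \eqref{eq:common} with $S=\{1,3,4\}$ gives $H(U_j|Z_1)=o(n)$. Thus $H(Z_1|U_j)=k-n+o(n)$. As $U_j$ is a function of $(x_1,P_j,R_j)$, we obtain the first of the inequalities
\begin{align*}
H(x_3-x_4\,|\,P_j,R_j)&\le k-n+o(n),\\
H(x_3-\lambda x_4\,|\,P_j,R_{j+1})&\le k-n+o(n).
\end{align*}
The second follows in the same way from $V_j$ and $Z_2$. Both $H(x_3|P_j)$ and $H(x_4|R_j)$ are at least $k-n$ and at most $H(x_3-x_4|P_j,R_j)$. So both equal $k-n+o(n)$, and
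$$d(x_3|P_j;\,x_4|R_j)=o(n),\qquad d(x_3|P_j;\,\lambda x_4|R_{j+1})=o(n).$$
The triangle inequality and scaling give $d(\lambda^jx_4|R_j;\,\lambda^{j+1}x_4|R_{j+1})=o(n)$. Chaining these for $0\le j\le q-2$ and using $\lambda^{q-1}=1$, we find that $d(x_3|P_0;\,x_4|R_{q-1})=o(n)$. With $D=x_3-x_4$, therefore,
$$H(D|P_0,R_j)\le k-n+o(n)\quad\text{for }j\in\{0,q-1\}.$$
Since $H(D|P_0)=k$ and $H(R_j)\le n$, this implies $H(R_j|D,P_0)=o(n)$ for both values of $j$. Consequently,
$$H(R_0,R_{q-1})\le I(x_4;D,P_0)+o(n)=k-H(x_3|P_0)+o(n)\le n+o(n).$$
It follows that
$$k=H(Z|x_1,x_2,x_3)\le H(R_0,\dots,R_{q-1})+o(n)\le(q-1)n+o(n),$$
which contradicts $k=qn+o(n)$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{th:main}
For a target matrix $T\in\F_q^{l\times s}$, the following are equivalent.
\begin{enumerate}
\item Every network with $\mc(\N,T)\ge1$ has a linear solution.
\item Every network with $\mc(\N,T)\ge1$ has $\C(\N,T)\ge1$.
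\item $T$ is higher-order MDS and $\min\{l,s-l\}\le2$.
\item Either $T$ is MDS with $l\in\{1,2,s-1,s\}$, or $T$ is higher-order MDS with $l=s-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2$ and $3\Rightarrow4$ are immediate. Lemma~\ref{lem:extreme} and Theorems~\ref{th:two} and~\ref{th:cotwo} give $4\Rightarrow1$.

Assume 2. By Theorem~\ref{th:notho}, $T$ is higher-order MDS. If $3\le l\le s-3$, contract $l-3$ columns and delete all but six of the rest. This gives a $3\times6$ MDS minor. Lemmas~\ref{lem:36} and~\ref{lem:minor} then contradict 2. Hence $2\Rightarrow3$.
\end{proof}

\begin{example}
Let $T$ be a $4\times6$ matrix whose kernel is spanned by the rows of
$$\begin{pmatrix}1&0&1&1&1&1\\0&1&a_3&a_4&a_5&a_6\end{pmatrix},$$
with the $a_i$ distinct and nonzero. Then $T$ is MDS. The list $\{1,3,5\}$, $\{1,4,6\}$, $\{2,3,6\}$, $\{2,4,5\}$ is admissible. A vector in the row space of $T$ is determined by its last four coordinates. For the four vectors $g_S$ these are
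$$(a_5,0,-a_3,0),\quad(0,a_6,0,-a_4),\quad(1,0,0,-1),\quad(0,1,-1,0).$$
They are dependent exactly when $a_3a_4=a_5a_6$. This happens for $(a_3,a_4,a_5,a_6)=(1,2,3,4)$ in characteristic $5$. By Lemma~\ref{lem:extend}, a suitable finite field of that characteristic also has a higher-order MDS matrix of the same size. So two matrices can have the same min-cut in every network and yet fall on opposite sides of Theorem~\ref{th:main}.
\end{example}

\begin{theorem}\label{th:rates}
The equality $\C(\N,T)=\mc(\N,T)$ holds for every network if and only if $T$ is MDS and $\min\{l,s-l\}\le1$.
\end{theorem}
\begin{proof}
Sufficiency follows from \eqref{eq:cut} and Lemma~\ref{lem:extreme} with $k/n=\mc(\N,T)$. A matrix that is not MDS fails at rate $1$ by Theorem~\ref{th:notho}. An MDS matrix with $2\le l\le s-2$ has a $2\times4$ MDS minor, so it fails at rate $q$ by Lemmas~\ref{lem:24} and~\ref{lem:minor}.
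\end{proof}

\begin{remark}
The sharpened bound of \cite{GYYL}, in the form of \cite[Theorem~III.3]{ZF}, replaces $\rank T_{K_C}$ with
$$R=\rank T_{K_C}+\sum_j\rank T_{K_{C_j}}-\rank T_{\bigcup_jK_{C_j}}.$$
Here $\{C_j\}$ ranges over certain partitions of $C$ into cuts, for which the sets $K_{C_j}$ are disjoint. Let $T$ be MDS. If their union has at most $l$ elements, then $R=\rank T_{K_C}$. Otherwise $R=\sum_j\rank T_{K_{C_j}}$. In both cases $|C|/R\ge\mc(\N,T)$, as observed for three-layer networks in \cite{XG}. Theorem~\ref{th:rates} thus answers the question in \cite[Remark~1]{ZF}: for every MDS matrix with $2\le l\le s-2$, there is a network in which the sharpened bound is not tight.
\end{remark}

\section{How large a min-cut is enough}\label{sec:gap}
We now allow any $T$ of rank $l$. The first result is the exact answer, for each $l$, to the question in \cite{AF}.

\begin{theorem}\label{th:threshold}
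If $\mc(\N,T)>l-1$, then a linear solution exists. For every $q$ and every $l\ge2$, there are a matrix $T$ of rank $l$ and a network with $\mc(\N,T)=l-1$ that has no linear solution.
\end{theorem}
\begin{proof}
If $\mc(\N,T)>l-1$, every cut has at least $l$ edges. Apply Lemma~\ref{lem:extreme} to the all-ones row, with $k=l$ and $n=1$. The resulting code adds vectors of $\F^l$ supplied by the sources. Let $\sigma_i$ supply $T_ix_i$.

For the second statement, take a three-layer network with $l(l-1)$ relays. For each set of $l-1$ relays, create a source with column $\e_1$ joined to that set. Add sources with columns $\e_2,\dots,\e_l$, each joined to all relays. By \eqref{eq:layer}, the min-cut is $l-1$.

In a linear solution the receiver outputs $\sum_vY_vw_v$ for some vectors $w_v\in\F^l$. The column of each source lies in the span of the vectors of its neighbours. Hence the $w_v$ span $\F^l$, and $l$ of them form a basis. Then $\e_1$ lies in the span of every $l-1$ members of this basis. These spans intersect only in zero, a contradiction.
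\end{proof}

Asymptotically, the same factor separates the min-cut from the capacity, even with nonlinear codes.

\begin{theorem}\label{th:gap}
For every $q$ and every $l$,
$$\sup_{\N,\ \rank T=l}\ \frac{\mc(\N,T)}{\C(\N,T)}=l.$$
The supremum is approached by three-layer networks in which the receiver demands the sums of $l$ disjoint groups of sources.
\end{theorem}
\begin{proof}
Let $\omega$ be the least size of a cut. By Lemma~\ref{lem:extreme}, the network can add vectors of length $l\omega$ in $l$ uses. Letting $\sigma_i$ supply $T_i\otimes x_i$, with $x_i$ of length $\omega$, gives
$$\C(\N,T)\ge\omega/l\ge\mc(\N,T)/l.$$

For the other direction, fix an integer $t\ge2$ and put $b=t^2$, $p=1/t$, and $m=b^l$. Index the relays by the words in $[b]^l$. A \emph{$j$-block} is the set of words with a given prefix of length $j$. A set of relays has \emph{level $j$} if it is formed by choosing exactly $t$ of the $b$ $j$-blocks in every $(j-1)$-block. For each $j\in[l]$ and each set $B$ of level $j$, create a source with column $\e_j$ joined to the relays in $B$.

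For a uniformly random word, membership in a set of level $j$ is determined by the first $j$ letters. Given the first $j-1$ letters, it has probability $p$. Memberships in sets of different levels are therefore independent. So $r$ sets of different levels cover
$$m\big(1-(1-p)^r\big)\ge r\,pm(1-p)^{l-1}$$
relays, and \eqref{eq:layer} gives
\begin{equation}\label{eq:big}
\mc(\N,T)\ge pm(1-p)^{l-1}.
\end{equation}

Consider a $(k,n)$ solution, and let $Z_1,\dots,Z_l$ be the demanded sums. For $0\le j\le l$ and a set $B$ of relays, define
$$f_j(B)=H\big((Y_v)_{v\notin B}\,\big|\,Z_1,\dots,Z_j\big).$$
Each $f_j$ is submodular, and changes by at most $n$ when one relay is added or removed. Let $B_j$ be the random set that contains each $j$-block independently with probability $p$.

\smallskip\noindent
\emph{Claim 1}: $\E f(B_j)\le\E f(B_{j+1})$ for every submodular $f$ and $1\le j<l$.

\noindent
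\emph{Claim 2}: $\E f_{j-1}(B_j)\le\E f_j(B_j)+2npm/\sqrt t$ for $1\le j\le l$.
\smallskip

We have $f_0(B)\ge H(Y)-n|B|$ and $f_l(B)\le H(Y|Z)=H(Y)-lk$. Applying the claims alternately gives
$$H(Y)-npm\le\E f_0(B_1)\le\E f_l(B_l)+\frac{2l\,npm}{\sqrt t}\le H(Y)-lk+\frac{2l\,npm}{\sqrt t}.$$
Hence
\begin{equation}\label{eq:small}
\C(\N,T)\le\kappa:=\frac{pm}{l}\Big(1+\frac{2l}{\sqrt t}\Big).
\end{equation}
As $t\to\infty$, the ratio of the bounds \eqref{eq:big} and \eqref{eq:small} tends to $l$.

\smallskip\noindent
\emph{Proof of Claim 1}: Pass from $B_j$ to $B_{j+1}$ one $j$-block at a time, conditioning on the choices outside that block. As a function of the set $J\subseteq[b]$ of its chosen sub-blocks, $f$ becomes a submodular function $g$. Then
$$g(J)-g(\emptyset)=\sum_{i\in J}\big(g(J\cap[i])-g(J\cap[i-1])\big)\ge\sum_{i\in J}\big(g([i])-g([i-1])\big).$$
If each $i$ is chosen with probability $p$, this gives $\E g(J)\ge(1-p)g(\emptyset)+pg([b])$. The right side is the expectation when the block is chosen as a whole.

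\smallskip\noindent
\emph{Proof of Claim 2}: Let $B$ have level $j$. The message of its source is a uniform summand of $Z_j$. It affects neither the other sums nor the relays outside $B$. Thus $Z_j$ is independent of all of these jointly, and $f_{j-1}(B)=f_j(B)$.

In each $(j-1)$-block, the number of $j$-blocks chosen by $B_j$ has mean $t$ and variance at most $t$. Adding or removing blocks therefore turns $B_j$ into a set of level $j$ while changing at most $m\sqrt t/b=pm/\sqrt t$ relays on average. Each of $f_{j-1}$ and $f_j$ changes by at most $n$ per relay, which proves the claim.
\end{proof}

\begin{remark}
Claim~1 is an instance of the standard fact that the Lov\'asz extension of a submodular function is its convex closure \cite{Lovasz}. Alternating such an inequality with conditioning on one message at a time is in the spirit of the converse for multilevel diversity coding \cite{RYH}. The block structure lets us do this $l$ times with sets of the same size that are nearly disjoint across levels.
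\end{remark}

\begin{corollary}
For every $q$ and every $c>0$, there are $\N$ and $T$ with $\mc(\N,T)\ge c$ and $\C(\N,T)<1$.
\end{corollary}
\begin{proof}
In the construction above, take $l>2c$ and $t$ so large that $\kappa\ge1$ and the min-cut is at least $2c\kappa$. Put $r=\lfloor\kappa\rfloor+1\le2\kappa$. Replace each source with $r$ sources having the same neighbours, and replace $T$ with $T\otimes I_r$. By \eqref{eq:layer}, the new min-cut is at least $2c\kappa/r\ge c$. The proof of \eqref{eq:small} used only that each $Y_v\in\F_q^n$ is a function of the adjacent messages. It therefore applies with $rk$ in place of $k$, and the capacity is at most $\kappa/r<1$.
\end{proof}

\section{Conclusion}\label{sec:end}
The following questions remain.
\begin{itemize}
\item The code in Theorem~\ref{th:cotwo} uses an extension of $\F_q$. How large must this extension be, in terms of the size of the network?
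\item The networks in Theorem~\ref{th:gap} have very many sources. What is the largest ratio of min-cut to capacity when $s$, rather than $l$, is fixed? What is it for a given matrix, for instance a $2\times4$ MDS matrix?
\end{itemize}

\appendix
\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Put $z=m+1$, and fix one of the finitely many admissible lists $S_1,\dots,S_{m-1}$ of triples in $[m+1]$. The maximal minors of the matrix with rows $g_{S_j}(a,t)$ are polynomials in $t$. It therefore suffices to find one value of $t$ for which these rows are independent. This value is allowed to equal an entry of $a$.

We first find some $b\in\F^{m+1}$ with distinct entries for which the $g_{S_j}(b)$ are independent. Take a matrix whose $j$-th row has independent indeterminates on $S_j$ and zeros elsewhere. By admissibility and Hall's theorem, removing any two columns leaves a nonzero determinant. Choose values in $\F$ that keep all these determinants nonzero. The kernel has dimension two, and none of its nonzero vectors has two zero entries. So it has a basis $(\gamma_i)_i$, $(\gamma_ib_i)_i$ with all $\gamma_i\ne0$ and the $b_i$ distinct. After column $i$ is multiplied by $\gamma_i$, row $j$ is a nonzero multiple of $g_{S_j}(b)$. These vectors are therefore independent.

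Let $b'=(b_1,\dots,b_m)$, and suppose that $r$ of the triples contain $z$. The list covers $[m+1]$, so $r\ge1$. Some maximal minor of the matrix with rows $g_{S_j}(b',t)$ is a nonzero polynomial in $t$ of degree at most $r$. By admissibility, the $r$ triples containing $z$ cover at least $r+1$ other points. For one such point $u$, the vectors $g_{S_j}(b',b_u)$ are thus independent.

A triple containing both $z$ and $u$ contributes a nonzero multiple of $\e_z-\e_u$. So there is exactly one such triple, say $S_{m-1}$. For $j\le m-2$, obtain the triple $S'_j\subseteq[m]$ from $S_j$ by replacing $z$, if present, with $u$. Modulo $\e_z-\e_u$, the vector $g_{S_j}(b',b_u)$ becomes $\pm g_{S'_j}(b')$. These $m-2$ vectors are independent, so the list $S'_1,\dots,S'_{m-2}$ is admissible by \eqref{eq:adm}.

Since $a$ is good, the vectors $g_{S'_j}(a)$ are independent. Up to sign, they are the images of the $g_{S_j}(a,a_u)$ modulo $\e_z-\e_u$. The last vector $g_{S_{m-1}}(a,a_u)$ is a nonzero multiple of $\e_z-\e_u$. Hence all $m-1$ vectors are independent at $t=a_u$.
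\end{proof}

\end{document}
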